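\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Heegaard genus of canonical lift complements]{Heegaard genus of the canonical lift complement of a typical closed geodesic}
\author{Claude}
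\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed geodesic on a closed hyperbolic surface lifts to a knot in the projective tangent bundle. We determine the order of growth of the Heegaard genus of the complement of this knot: for almost every closed geodesic of length $\ell$ it is comparable to $\ell/\log\ell$. For the lower bound we fiber a double cover and turn a sweepout of small genus into a two-coloring of the geodesic with few color changes. We rule out such a coloring by counting the cells of a cross-section that each color visits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lift complements of closed geodesics}

Throughout, $X=\Gamma\backslash\HH^2$ is a closed orientable hyperbolic surface. The lines tangent to a primitive closed geodesic $\gamma$ form a knot $\hat\gamma$ in the projective tangent bundle $\PT(X)$, called its \emph{canonical lift}. We write $M_\gamma$ for the exterior of this knot. When $\gamma$ fills $X$, the interior of $M_\gamma$ is hyperbolic \cite{FH}. Long closed geodesics therefore supply a natural family of hyperbolic $3$-manifolds, and one can ask how their invariants grow with the length $\ell(\gamma)$.

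Most of the work on this family concerns volume. This paper is about the Heegaard genus $g(M_\gamma)$, or equivalently the tunnel number $g(M_\gamma)-1$ of $\hat\gamma$. Homology says nothing about its growth, because the number of generators of $H_1(M_\gamma)$ is bounded in terms of $X$.

\subsection{Upper bounds from volume}

Bergeron, Pinsky and Silberman \cite{BPS} proved that $\Vol(M_\gamma)\le C\ell(\gamma)$, with $C$ depending on $X$. Rodr\'iguez-Migueles \cite{RM} bounded the volume from below by counting homotopy classes of arcs of $\gamma$ in pairs of pants. Cremaschi, Krifka, Mart\'inez-Granado and Vargas Pallete \cite{CKMV} estimated this count for almost every $\gamma$. On surfaces assembled without twisting from copies of one pair of pants, they obtained a lower bound by a power of $\ell(\gamma)$ with exponent less than $1/2$.

By a theorem of J\o rgensen and Thurston (see \cite{KR}), every finite-volume hyperbolic $3$-manifold satisfies
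\begin{equation}\label{eq:JT}
g(M)\le C_0\Vol(M)
\end{equation}
for a universal $C_0$. Hence $g(M_\gamma)\le C\ell(\gamma)$ for filling $\gamma$. Lower bounds for volume do not pass to the genus, since manifolds of bounded genus can have arbitrarily large volume.

\subsection{Lower bounds}

No growing lower bound can hold for every $\gamma$, because $M_\gamma$ is constant along mapping class group orbits. So the question is about typical geodesics, and for these we know of no earlier lower bound that tends to infinity.

There are two standard ways to show that Heegaard genus is large. One uses the Cheeger constant \cite{Lac}, and needs an isoperimetric inequality for the hyperbolic metric. The other applies to surface bundles. Bachman and Schleimer \cite{BS} show that if the monodromy has large translation distance in the curve complex, then the splitting built from two fibers has minimal genus. We will use a fibration of a double cover of $M_\gamma$. However, its fibers have Euler characteristic of order $\ell(\gamma)^2$, so the splitting built from them is very far from minimal.

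\subsection{Statement of the theorem}

A set of closed geodesics has \emph{asymptotic density one} if its proportion among the closed geodesics of length at most $L$ tends to $1$ as $L\to\infty$. Our lower bound applies to all Morse functions, and not only to those that come from Heegaard splittings. It is stated in terms of the \emph{width}, the least possible value of the maximal complexity of a level set (see Subsection~\ref{sub:top}).

\begin{mainthm}
For every closed orientable hyperbolic surface $X$ there is $C>0$ such that the primitive closed geodesics $\gamma$ with
\[
\frac1C\,\frac{\ell(\gamma)}{\log\ell(\gamma)}\ \le\ \wid(M_\gamma)\ \le\ 2g(M_\gamma)\ \le\ C\,\frac{\ell(\gamma)}{\log\ell(\gamma)}
\]
form a set of asymptotic density one.
\end{mainthm}

\begin{cor}\label{cor:main}
There is $C>0$ such that, for $\gamma$ in a set of asymptotic density one, $\pi_1(M_\gamma)$ is generated by $C\ell(\gamma)/\log\ell(\gamma)$ elements, and $\Vol(M_\gamma)\ge C^{-1}\ell(\gamma)/\log\ell(\gamma)$.
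\end{cor}

\begin{rem}
The constants in our two bounds are different, and we do not know whether $g(M_\gamma)\log\ell(\gamma)/\ell(\gamma)$ has a typical limit. We also prove no lower bound for the rank of $\pi_1(M_\gamma)$.
\end{rem}

\subsection{Short outline}

Section~\ref{sec:back} fixes notation and Section~\ref{sec:outline} sketches the proof. Section~\ref{sec:typ} establishes three properties of typical geodesics. The main one, Proposition~\ref{prop:visit}, counts the cells of a cross-section visited by parts of $\gamma$. Counting visited sets by applying exponential mixing to smoothed indicator functions is a technique of \cite[Section~6]{CKMV}. We need an estimate that is uniform over all large parts of $\gamma$.

Section~\ref{sec:upper} proves the upper bound. It cuts $\gamma$ by the winnowing rule of Schleimer, Wilkerson and Aiken \cite{SWA}, and the number of pieces is the one familiar from Lempel--Ziv parsing.

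Section~\ref{sec:sweep} compares a sweepout with a fibration, counting essential saddles as in \cite{BS}. Section~\ref{sec:lower} proves the lower bound. The fibration used there comes from Birkhoff's annuli \cite{Bir,Fri,CD}, and the use of rectangles free of punctures is familiar from veering triangulations \cite{Gue}. The Main Theorem is deduced in Section~\ref{sec:proof}.

\section{Background}\label{sec:back}

\subsection{Notation}

Positive constants $c,C$ and the constants in $O(\cdot)$ depend only on $X$ and on the disc $D$ chosen below, unless we say otherwise. The parameter $L$ is always large in terms of all other parameters.

Fix $o\in\HH^2$ and put $|k|=d(o,ko)$ for $k\in\Gamma$. There are $O(e^r)$ elements with $|k|\le r$. Let $\G(L)$ be the set of oriented primitive closed geodesics with length in $[L/2,L]$. By Huber's theorem \cite{Hub} we have $\#\G(L)\sim e^L/L$, and $\G(L)$ contains all but $o(e^L/L)$ of the oriented closed geodesics of length at most $L$. A statement holds for \emph{typical} $\gamma$ if it fails for $o(e^L/L)$ elements of $\G(L)$.

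Each $\gamma$ is parametrized by arc length from an arbitrary base point. We write $K\subset\UT(X)$ for the preimage of $\hat\gamma$. It consists of the two closed orbits given by $\gamma$ and by its reverse.

\subsection{Dynamics}\label{sub:dyn}

Let $\psi_t$ be the geodesic flow on $\UT(X)$ and $\mu$ the Liouville probability measure. The flow is exponentially mixing \cite{Rat}: there is an integer $k_0$ such that, for smooth $f$,
\begin{equation}\label{eq:mix}
\Big|\int f\cdot(f\circ\psi_t)\,d\mu-\Big(\int f\,d\mu\Big)^2\Big|\le Ce^{-c|t|}\|f\|_{C^{k_0}}^2 .
\end{equation}

Choose two short disjoint arcs of $\partial\HH^2$, each parametrized by $[0,1]$. Let $\tilde D\subset \UT(\HH^2)$ be a small smooth disc, transverse to the flow, that meets once each geodesic from the second arc to the first, and no other geodesic. Let $D$ be its image in $\UT(X)$. It has coordinates $(x,y)\in[0,1]^2$, where $x$ is the forward endpoint and $y$ is the backward endpoint. Thus vertical segments lie in weak stable leaves and horizontal segments lie in weak unstable leaves. There is $h\in(0,1]$, depending only on $X$, such that for all small $D$ the return time to $D$ exceeds $h$. The size of $D$ is fixed in Lemma~\ref{lem:fib}, in terms of $X$ alone.

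\subsection{Topology}\label{sub:top}

Let $M$ be a compact orientable $3$-manifold with nonempty boundary. A Heegaard splitting divides $M$ into a handlebody and a compression body containing $\partial M$. The least genus of a splitting is $g(M)$.

For a closed surface $F$, let $\chi_-(F)$ be the sum of $-\chi$ over the components that are not spheres. A \emph{sweepout} is a Morse function $\Phi\colon M\to[0,1]$ with $\Phi^{-1}(1)=\partial M$ and no critical points on $\partial M$. Its width is the maximum of $\chi_-$ over its regular levels, and $\wid(M)$ is the least width of a sweepout. A Heegaard splitting gives a sweepout, so $\wid(M)\le 2g(M)$. Sweepouts lift to covers, so a double cover of $M$ has width at most $2\wid(M)$.

\subsection{Pseudo-Anosov maps}\label{sub:pA}

Let $\varphi$ be a pseudo-Anosov map of a compact connected surface $S$, with all singularities on $\partial S$. Give the interior of $S$ a complete hyperbolic metric of finite area. The boundary lines of the universal cover $\tilde S$ then correspond to the \emph{cusps} on the circle at infinity. A \emph{separatrix} is a stable or unstable leaf issuing from the boundary. We use the following standard facts \cite{CB,FLP}.

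\begin{enumerate}[(P1)]
\item A separatrix in $\tilde S$ joins a cusp to a point of the circle, its \emph{far end}. Distinct separatrices have distinct far ends, and no far end lies in the limit set of a proper essential subsurface. Two separatrices of the same foliation have unlinked endpoints. If a separatrix crosses a leaf or separatrix of the other foliation, then their endpoints are linked.
\item For an unstable separatrix $u$, let $s^+,s^-$ be the two stable separatrices adjacent to $u$ at its cusp. Let $T(u)$ be the ideal triangle spanned by this cusp and the far ends of $s^+$ and $s^-$. The triangles $T(u)$ have disjoint interiors, since they are the regions complementary to the stable lamination and its separatrices. For a stable separatrix $s$ we define $T(s)$ symmetrically.
\item For an essential non-peripheral simple closed curve, every leaf of the unstable lamination is a limit of lifts of its images under $\varphi^i$ as $i\to+\infty$. The same holds for the stable lamination as $i\to-\infty$.
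\end{enumerate}

\section{Outline of the Main Theorem}\label{sec:outline}

The Main Theorem combines Proposition~\ref{prop:upper} with Theorem~\ref{thm:lower}.

\begin{proof}[Sketch of proof]
\begin{enumerate}[(1)]
\item We divide $\PT(X)$ into at most $\sqrt L$ flow boxes so that $\hat\gamma$ passes through them $O(L/\log L)$ times in total. Each passage costs boundedly many tunnels. This gives the upper bound.
\item The exterior $N$ of $K$ double covers $M_\gamma$. It fibers over the circle, and each orbit crosses the fiber $S$ about $L$ times per unit time.
\item A sweepout of width $w$ gives a subsurface $A\subset S$ that fills half of $S$ and is nearly invariant under the monodromy. To express this, we use $A$ to color ideal triangles red and blue. In any family of disjoint triangles, the monodromy changes at most $2w$ colors.
\item The triangles $T(u)$ and $T(s)$ are arranged in cyclic sequences along $K$. So their colors give colorings of $K$ with $O(w)$ changes. If $w$ is much smaller than $L/\log L$, the monochromatic arcs are much longer than $\log L$.
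\item Both colors then visit most cells of $D$. This gives about $L$ disjoint places where a red unstable separatrix crosses a blue stable one. At each of them, $\partial A$ is forced to run either vertically or horizontally.
\item By near invariance, at some of these places the same alternative persists for a flow time that is a large multiple of $\log L$. In that time the flow carries a horizontal strand of $\partial A$ across a vertical one. This is impossible because $\partial A$ is embedded.\qedhere
\end{enumerate}
\end{proof}

\section{Typical closed geodesics}\label{sec:typ}

\subsection{Crossings}

\begin{lem}\label{lem:cross}
There is $\kappa>0$ such that, for every $\epsilon>0$, a typical $\gamma$ has the following property. Every geodesic segment $\sigma\subset\HH^2$ of length $|\sigma|\le1$ crosses $(\kappa|\sigma|\pm\epsilon)\ell(\gamma)$ lifts of $\gamma$ from right to left, and the same estimate holds from left to right.
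\end{lem}

\begin{proof}
By Bowen's theorem \cite{Bow}, the average over $\G(L)$ of the orbit probability measures tends to $\mu$. Since $\mu$ is ergodic, it is an extreme invariant measure. Hence the orbit measure of a typical $\gamma$ lies in any prescribed neighborhood of $\mu$. The Liouville current gives mass $\kappa|\sigma|$ to the set of geodesics crossing $\sigma$ in a given direction, and no mass to the boundary of this set. So the estimate holds for each $\sigma$. It is uniform because the segments form a compact family modulo $\Gamma$.
\end{proof}

\subsection{Matches}

A \emph{match of length $T$} is a pair of arcs of $\gamma$ of length $T$ that lift to arcs at Hausdorff distance at most $2$, lying on two different lifts of $\gamma$. The arcs may be parallel or antiparallel. The \emph{lag} is the distance along $\gamma$ between their initial points.

\begin{lem}\label{lem:match}
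Fix $a_0,b_0>0$. For typical $\gamma$:
\begin{enumerate}[(1)]
\item there is no match of length $30\log L$;
\item the points of $\gamma$ that lie within $b_0\log L$ of a match of length $a_0\log L$ and lag at most $b_0\log L$ form a set of length at most $L/\log L$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a pair of arcs a \emph{disjoint match} if they are disjoint in $\R/\ell(\gamma)\Z$ and have lifts at Hausdorff distance $O(1)$. Fix $T$ and an integer $p$. Consider the pairs $(\gamma,j)$, with $j$ an integer parameter, such that $\gamma$ has a disjoint match of length $T$ with arcs starting within $1$ of $j$ and of $j+p$. Choose points of $\Gamma o$ near the four endpoints. This represents $\gamma$ by an element $k\,k'\,k^{\pm1}k''$ with
\[
|k|\le T+O(1),\qquad |k'|\le p-T+O(1),\qquad |k''|\le L-p-T+O(1).
\]
Each group element arises from boundedly many pairs $(\gamma,j)$. So there are $O(e^{L-T})$ such pairs.

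Next we show that, for large $T=O(\log L)$, a match of length $8T$ and lag $p$ produces a disjoint match of length $T$ nearby, of lag at most $p+O(T)$. If the arcs are antiparallel, or if $p\ge 2T$, a suitable pair of subarcs will do. Otherwise a nontrivial $k\in\Gamma$ moves both endpoints of a lifted arc of length $8T$ by at most $2T+O(1)$. These endpoints lie within $T+O(1)$ of the axis of $k$, so the arc stays within distance $1$ of the axis for a length at least $5T$. Some power of $k$ has translation length between $2T$ and $4T+O(1)$; if it exceeds $3T$, we use instead the largest power with translation length at most $3T$, which is still more than $T+O(1)$ because $k$ translates by at most $2T+O(1)$. This power gives the disjoint match.

For (1), take $T=\frac{30}8\log L$ and sum over $p\le L$. This leaves $O(Le^{L-T})=o(e^L/L)$ geodesics. For (2), take $T=\frac{a_0}8\log L$. The set in question has average length $O(L^{1-a_0/8}\log^2L)$ over $\G(L)$, with a constant depending on $a_0$ and $b_0$. Now apply Markov's inequality.
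\end{proof}

Two orbits through $\tilde D$ whose $x$-coordinates differ by at most $L^{-32}$ stay close for a forward time $31\log L$. The same holds for $y$ in backward time. So (1) gives:

\begin{cor}\label{cor:sep}
For typical $\gamma$, any two points of $K\cap D$ differ by more than $L^{-32}$ in each of the coordinates $x$ and $y$.
\end{cor}

\subsection{Counting the visited cells}

We introduce two parameters $m$ and $\Lambda$. Divide the square $[\frac14,\frac34]^2\subset D$ into $n=\lfloor L/m\rfloor$ vertical \emph{columns} of equal width. Divide each column into a $3\times3$ array of equal \emph{cells}. Put $\lambda=\Lambda\log L$. Starting from its base point, cut the orbit of $\gamma$ into $B$ \emph{blocks} of length $\lambda$ and a shorter remainder.

\begin{prop}\label{prop:visit}
For every $\beta>0$ there are $m$ and $\Lambda_0$ such that the following holds for each $\Lambda\ge\Lambda_0$ and typical $\gamma$. Every family of at least $\beta B$ blocks visits all but at most $n/10$ of the cells.
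\end{prop}

\begin{proof}
The constants in this proof do not depend on $m$ or $\Lambda$. By a half-cell or quarter-cell we mean the concentric copy of a cell scaled by $\frac12$ or $\frac14$.

\emph{Step 1: one orbit segment.} Let $U$ be a set of at least $n/10$ cells. Choose a smooth $f$ with $0\le f\le1$, supported in the flow boxes of height $h$ over the quarter-cells of $U$, with
\[
\int f\,d\mu\ge8\nu,\qquad \|f\|_{C^{k_0}}=O(L^{k_0}).
\]
Here $\nu>0$ depends only on $D$. Let $\Lambda\ge16$ and $I=[4\log L,\lambda-4\log L]$. The function $\int_If\circ\psi_t\,dt$ has mean at least $4\nu\lambda$. The correlations in \eqref{eq:mix} are also bounded by $1$, so its variance is $O(\lambda\log L)$. By Chebyshev's inequality, outside a set $E_U$ of measure $O(1/\Lambda)$, the orbit of a vector crosses quarter-cells of $U$ at least $\nu\lambda$ times during $I$.

\emph{Step 2: group elements.} Let $W$ be the set of $k\in\Gamma$ with $\big||k|-\lambda\big|\le2\diam X$. The \emph{trimmed segment} of $k$ is the orbit segment over $[o,ko]$ with length $3\log L$ removed at each end. Call $k$ \emph{$U$-poor} if its trimmed segment crosses half-cells of $U$ fewer than $\nu\lambda$ times.

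Consider the vectors based within distance $1$ of $o$ whose ray passes within distance $1$ of $ko$. They have measure at least $ce^{-\lambda}$, and each vector occurs for boundedly many $k\in W$. During $I$ their orbits are $O(L^{-3})$-close to the trimmed segment. So if $k$ is $U$-poor, these vectors project into $E_U$. Therefore
\begin{equation}\label{eq:poor}
\#\{k\in W: k\text{ is $U$-poor}\}\le Ce^\lambda/\Lambda .
\end{equation}

\emph{Step 3: closed geodesics.} Choose points of $\Gamma o$ near the endpoints of the blocks. This represents $\gamma$ by a product $k_1\cdots k_Bk_{B+1}$ with $k_1,\dots,k_B\in W$ and $|k_{B+1}|\le L-B\lambda+O(1)$. The $j$-th block is $O(L^{-3})$-close to the trimmed segment of $k_j$. So whenever that segment crosses a half-cell, the block crosses the corresponding cell.

Suppose that a family $\mathcal B$ of at least $\beta B$ blocks misses more than $n/10$ cells. For $j\in\mathcal B$, let $U_j$ be the set of cells whose half-cells are not crossed by the trimmed segment of any $k_i$ with $i\in\mathcal B$ and $i<j$. Then $|U_j|\ge n/10$, and $U_j$ is determined by $\mathcal B$ and $k_1,\dots,k_{j-1}$.

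Count the crossings of half-cells of $U_j$ by the trimmed segment of $k_j$, summed over $j\in\mathcal B$. Each cell contributes for at most one $j$. Two crossings of one cell by one block give a match of length $\frac12\log L$ and lag at most $\lambda$. By Lemma~\ref{lem:match}(2), for typical $\gamma$ the total count is therefore at most $9L/m+o(L)$.

If at least half of the $k_j$ with $j\in\mathcal B$ were not $U_j$-poor, the count would be at least $\nu\lambda\beta B/2\ge\nu\beta L/8$. We exclude this by taking $m>100/(\nu\beta)$. So $k_j$ is $U_j$-poor for at least $\beta B/2$ indices $j$.

For given $B$, there are at most $4^B$ ways to choose $\mathcal B$ and these indices. Choosing $k_1,k_2,\dots$ in order and using \eqref{eq:poor}, we get at most
\[
4^B\,C^{B+1}\,\Lambda^{-\beta B/2}\,e^L
\]
geodesics. For large $\Lambda$ this is $O(2^{-B}e^L)$. Since $B\ge L/(4\lambda)$, the sum over $B$ is $o(e^L/L)$.
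\end{proof}

\section{Upper bound on the genus}\label{sec:upper}

\begin{prop}\label{prop:upper}
For typical $\gamma$ we have $g(M_\gamma)\le CL/\log L$.
\end{prop}

\begin{proof}
Fix a geodesic triangulation of $X$, with triangles of diameter at most $\frac12$, whose vertices lie on no closed geodesic. Lift it to $\HH^2$. A line that misses the vertices crosses a sequence of edges $(e_i)_{i\in\Z}$, and the number of edges crossed by a long segment is comparable to its length. Let $T=\lfloor a\log L\rfloor$, where $a>0$ is a small constant chosen below. The \emph{word} at position $i$ is the $\Gamma$-orbit of $(e_{i-T},\dots,e_{i+T})$, taken up to reversal.

\emph{Step 1: marks.} Choose a total order on the words. \emph{Mark} the position $i$ if its word is minimal, ties allowed, among the positions $i,\dots,i+T$ or among the positions $i-T,\dots,i$. The rule is invariant under reversal and depends only on $e_{i-2T},\dots,e_{i+2T}$. Any $2T+1$ consecutive positions contain a mark, namely a position whose word is minimal among them.

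Equal words at two nearby positions of $\gamma$ give a match of length at least $cT$. By Lemma~\ref{lem:match}(2), for all but $O(L/\log L)$ positions $i$ of $\gamma$ the words at $i-T,\dots,i+T$ are distinct. For a uniformly random order, such a position is marked with probability at most $2/(T+1)$. So we can fix an order for which $\gamma$ has $O(L/\log L)$ marks.

\emph{Step 2: boxes.} Let $i<j$ be consecutive marks on some line. Let $\Omega$ be the open set of all lines that cross $e_{i-2T},\dots,e_{j+2T}$ consecutively. The associated \emph{box} consists of the tangent lines to members of $\Omega$ at points strictly between $e_i$ and $e_j$. It is open and is homeomorphic to $\Omega\times(0,1)$, with the geodesics as the interval factors.

A generic tangent line lies in exactly one box, so distinct boxes are disjoint. No nontrivial element of $\Gamma$ preserves a box. Hence the boxes project to disjoint open products in $\PT(X)$ with dense union. Let $Z$ be the complement of this union. The knot $\hat\gamma$ meets $Z$ exactly at its marks.

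Realize $\PT(X)$ as a compact semialgebraic subset of some $\R^d$, so that the covering map from $\PT(\HH^2)$ is locally semialgebraic. Over each triangle, membership in $Z$ is decided by the position of the base point in the triangle and by the position of the line relative to $e^{O(T)}$ vertices. So $Z$ is described by $e^{O(T)}$ polynomials of bounded degree. In fixed dimension and degree, a family of semialgebraic sets has a triangulation of size polynomial in the number of defining polynomials \cite[Chapters 5 and 11]{BPR}. For small $a$, we obtain a triangulation of $\PT(X)$ with at most $\sqrt L$ simplices in which $Z$ is a subcomplex of dimension at most $2$.

\emph{Step 3: tunnels.} Join each point of $\hat\gamma\cap Z$ that lies inside a $2$-simplex to a vertex of that simplex, by arcs with disjoint interiors. Let $\Theta$ be the union of these arcs, the $1$-skeleton of $Z$, and $\hat\gamma$. It is a graph with $O(L/\log L)$ edges, and $Z\setminus\Theta$ is a union of open discs.

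The complement of $Z\cup\hat\gamma$ is a disjoint union of products of an open surface with an interval. So the exterior of $Z\cup\hat\gamma$ is a union of handlebodies. The exterior of $\Theta$ is obtained from it by attaching a $1$-handle for each disc of $Z\setminus\Theta$. It is connected, so it is a handlebody. Its boundary is a Heegaard surface for $M_\gamma$ of genus $b_1(\Theta)=O(L/\log L)$.
\end{proof}

\section{Sweepouts and nearly invariant subsurfaces}\label{sec:sweep}

In this section $N$ is any compact orientable $3$-manifold with a fibration $\theta\colon N\to\R/\Z$ whose fiber $S=\theta^{-1}(0)$ and monodromy $\varphi$ are as in Subsection~\ref{sub:pA}.

\subsection{Coloring triangles}

A \emph{triangle} is an ideal triangle in $\tilde S$ whose vertices are cusps or far ends of separatrices. We consider triangles modulo $\pi_1(S)$. A family of triangles is \emph{disjoint} if their interiors embed disjointly in $S$.

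Let $A$ be a compact subsurface of the interior of $S$. Its boundary may include contractible and peripheral curves. Let $T$ be a triangle. Each lift of a curve of $\partial A$ separates $\tilde S$, and each vertex of $T$ lies on a definite side of it. For a closed lift, all three lie outside. Direct each lift toward the side that contains at least two vertices.

In the tree dual to these lifts, no vertex has two outgoing edges. There is also no infinite directed ray, because the sides met along it would shrink to a single point of the circle. So all edges point toward one vertex of the tree. We call the corresponding region of $\tilde S$ the \emph{median} of $T$.

\begin{defin}
The triangle $T$ is \emph{red} if its median covers a component of $A$, and \emph{blue} otherwise.
\end{defin}

Colors depend only on the isotopy class of $A$.

\begin{lem}\label{lem:handle}
Let $A'$ be obtained from $A$ by attaching a handle. Then at most two triangles of a disjoint family change color. None changes unless the handle is a band and the three boundary curves that it destroys or creates are all noncontractible in $S$.
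\end{lem}

\begin{proof}
Up to isotopy, $A'=A\cup P$, where $P$ is a disc or a pair of pants meeting $A$ only in boundary curves. Compute medians for the curve system $\partial A\cup\partial P$. A triangle changes color exactly when its median is a component $\tilde P$ of the preimage of $P$. In that case, by (P1), its three vertices lie beyond three different noncompact boundary lines of $\tilde P$. This is impossible if a curve of $\partial P$ is contractible, since $\tilde P$ then has at most two such lines.

Otherwise, realize $\partial P$ by geodesics and small horocycles. A triangle with median $\tilde P$ meets it in a hexagon, three of whose sides are essential arcs of $P$. In the double of $P$, a surface of genus two, this hexagon doubles to an essential pair of pants. At most two of these can have disjoint interiors.
\end{proof}

\subsection{The half-way level of a sweepout}

\begin{prop}\label{prop:sweep}
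Let $w=\wid(N)$. There is a subsurface $A\subset S$ such that:
\begin{enumerate}[(1)]
\item as $u$ runs over the unstable separatrices of $S$, the number of red triangles $T(u)$ is within $2$ of half their total number;
\item in every disjoint family, at most $2w$ triangles $T$ have a color different from that of $\varphi(T)$. The same holds for $\varphi^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a sweepout $\Phi$ of width $w$, perturbed so that $\Phi|_S$ is Morse with distinct critical values. As $v$ increases from $0$ to $1$, the subsurface $\{\Phi\le v\}\cap S$ grows by one handle at a time. It starts empty and ends as the complement of a collar of $\partial S$. So the triangles $T(u)$ are all blue at the start and all red at the end. By (P2) and Lemma~\ref{lem:handle}, there is a regular value $v$ of both $\Phi$ and $\Phi|_S$ for which $A=\{\Phi\le v\}\cap S$ satisfies (1).

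Let $V=\{\Phi\le v\}$ and $F=\partial V$. Perturb $F$ so that $\theta|_F$ is Morse with distinct critical values. Identify the fibers $\theta^{-1}(t)$, $0\le t\le1$, with $S$ by a flow whose return map is $\varphi$. The subsurfaces $V\cap\theta^{-1}(t)$ then lead from $A$ to $\varphi^{-1}(A)$, and a handle is attached or removed at each critical point of $\theta|_F$.

By Lemma~\ref{lem:handle}, colors change only at saddles whose three curves are noncontractible in $S$. These curves are then noncontractible in $N$, and hence in $F$. They bound a pair of pants in $F$ around the saddle, and different saddles give disjoint pairs of pants. So there are at most $\chi_-(F)\le w$ such saddles, and each changes at most two colors. This proves (2) for $\varphi$. For $\varphi^{-1}$, apply it to the image of the family under $\varphi^{-1}$.
\end{proof}

\section{Lower bound on the width}\label{sec:lower}

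From now on $N$ is the exterior of $K$ in $\UT(X)$, which is a double cover of $M_\gamma$. We realize $N$ by blowing up $K$, so that the flow extends smoothly to $\partial N$.

Each of the two boundary tori contains four closed orbits, and each of these projects bijectively to a component of $K$. Two are \emph{unstable boundary orbits}, where the two halves of the weak unstable leaf of that component end. The other two are \emph{stable boundary orbits}. A given unstable half-leaf leaves $K\cap D$ in the same horizontal direction at every crossing. Likewise, a given stable half-leaf always leaves in the same vertical direction.

\subsection{The fibration}

\begin{lem}\label{lem:fib}
There are constants $c_1,C_1$, depending only on $X$, such that if $D$ is small enough, then for typical $\gamma$ there is a fibration $\theta\colon N\to\R/\Z$ with connected fibers and the following properties.
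\begin{enumerate}[(1)]
\item Along every orbit, $\theta$ increases with speed between $c_1L$ and $C_1L$.
\item Along a horizontal or vertical segment of $D$ whose interior misses $K$, a real lift of $\theta$ changes by at most $c_1hL/100$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal A$ be the Birkhoff annulus of unit vectors that are based on $\gamma$ and point to its left. It is immersed, has boundary $K$, and its interior is transverse to the flow. Blow it up at the points where $K$ passes through it. This gives a compact surface properly immersed in $N$.

This surface is also transverse to the flow along $\partial N$. That is clear at the blown-up points. Along $\partial\mathcal A$, use the normal coordinates $(J,J')$ of Jacobi fields. The annulus is a ray in the line $J=0$, and the linearized flow $J''=J$ crosses that ray transversally.

Following Schwartzman \cite{Sch}, we average along the flow. Fix a smooth $\rho\ge0$ supported in $(0,1)$ with $\int\rho=1$. The map $(v,t)\mapsto\psi_t(v)$ from $\mathcal A\times\R$ to $N$ is a local diffeomorphism. Let $\eta$ be the pushforward of $\rho(t)\,dt$. It is a smooth closed $1$-form, and its periods are intersection numbers with $\mathcal A$. Its period on a meridian of $K$ is $\pm1$. So $\eta=d\theta$ for a map $\theta\colon N\to\R/\Z$ representing a primitive class.

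The derivative of $\theta$ along the flow at $v$ is $\sum\rho(t)$, summed over the times $t$ with $\psi_{-t}(v)\in\mathcal A$. These are the times at which the geodesic crosses $\gamma$ from right to left. So Lemma~\ref{lem:cross} gives (1) in the interior of $N$, and (1) extends to the boundary by continuity. In particular $\theta$ is a fibration, and its fibers are connected because the class is primitive.

For (2), let $\omega$ be a vertical segment. Then $\int_\omega\eta$ is an average, over $t\in(0,1)$, of the algebraic intersection numbers of $\psi_{-t}\omega$ with $\mathcal A$. A lift of $\psi_{-t}\omega$ lies in one weak stable leaf, which we identify with $\HH^2$ by taking base points. The lift of $\mathcal A$ over a lift $\tilde\gamma$ of $\gamma$ meets this leaf in the whole line $\tilde\gamma$, or else its interior misses the leaf. So the intersection number is bounded by the number of lifts of $\gamma$ that meet the geodesic segment joining the two ends of the path. By Lemma~\ref{lem:cross} this is $O((\diam D+\epsilon)L)$. Take $D$ and $\epsilon$ small. Horizontal segments are treated in the same way.
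\end{proof}

The fiber $S=\theta^{-1}(0)$ is a Birkhoff section. By Fried \cite{Fri}, its first return map $\varphi$ is pseudo-Anosov, with invariant foliations cut out by the weak foliations of the flow. The unstable separatrices of $S$ correspond to the points where $S$ meets the unstable boundary orbits, and $\varphi$ sends each such point to the next one along its orbit. The same holds for stable separatrices.

Lift $\theta$ to a function $\tilde\theta$ on the universal cover $\tilde N$. We identify $\tilde S$ with the space of orbits in $\tilde N$, so that $G=\pi_1(N)$ acts on $\tilde S$. Define $\deg\colon G\to\Z$ by $\tilde\theta\circ\alpha=\tilde\theta+\deg\alpha$. Its kernel is $\pi_1(S)$. Fix $\tau\in G$ of degree one. It acts on $\tilde S$ as a lift of $\varphi^{-1}$.

\subsection{Tripods}

\begin{defin}
A \emph{tripod} is a triple $Y=(r,q,a)$ of points of $K\cap[\frac14,\frac34]^2$ such that:
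\begin{itemize}
\item $x_q$ lies strictly between $x_r$ and $x_a$;
\item $y_r$ lies strictly between $y_q$ and $y_a$;
\item the closed rectangle with opposite corners $z=(x_q,y_r)$ and $a$ contains no point of $K$ other than $a$.
\end{itemize}
Its \emph{graph} is $[r,z]\cup[q,z]\cup[z,z']\cup[z',a]$, where $z'=(x_a,y_r)$.
\end{defin}

We attach some thin rectangles to a tripod. Put $\delta=L^{-32}$.
\begin{itemize}
\item $R$ is the open rectangle where $x$ lies between $x_r$ and $x_a$ and $|y-y_r|<\delta$. Its upper and lower halves are $R^+$ and $R^-$.
\item $Q$ is the open rectangle where $y$ lies between $y_q$ and $y_a$ and $|x-x_q|<\delta$. Its right and left halves are $Q^+$ and $Q^-$.
\end{itemize}
By Corollary~\ref{cor:sep}, these rectangles miss $K$, their sides have length at least $\delta$, and the graph meets $K$ only at its three ends.

Lift the graph and the rectangles to $\tilde N$ so that $\tilde\theta(z)\in[0,1)$, and project them to $\tilde S$. We keep the same names for the results. Then $r,q,a$ are three distinct cusps, and they span a triangle $T(Y)$.

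Let $u$ be the unstable separatrix from $r$ through $z$, and let $s$ be the stable separatrix from $q$ through $z$. Let $s^\pm$ be the stable separatrices adjacent to $u$ at $r$, and let $s_a$ be the stable separatrix from $a$ through $z'$. The vertical sides of $R^\pm$ lie on $s^\pm$ and $s_a$. We call these two separatrices the \emph{walls} of $R^\pm$.

Symmetrically, the walls of $Q^\pm$ are an unstable separatrix adjacent to $s$ at $q$ and the unstable separatrix from $a$ that crosses $s$. The last condition in the definition of a tripod ensures that the same lift of $a$ is used in both cases.

\begin{lem}\label{lem:disj}
Let $Y_1,\dots,Y_p$ be tripods lying in different columns. If $i$ runs over $\lfloor c_1hL/2\rfloor$ consecutive integers, then the triangles $\tau^iT(Y_j)$ form a disjoint family.
\end{lem}

\begin{proof}
Suppose that an orbit in $\tilde N$ meets both the lifted graph of $Y_j$ and the translate by $\alpha\in G$ of the lifted graph of $Y_{j'}$. If it meets them at the same point, then $j=j'$ and $\alpha=1$. Otherwise the two points are at least time $h$ apart, so their values of $\tilde\theta$ differ by at least $c_1hL$. By Lemma~\ref{lem:fib}(2), $|\tilde\theta|\le 1+c_1hL/50$ on each lifted graph. Hence $|\deg\alpha|>c_1hL/2$.

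So the graphs in question project to disjoint embedded trees in $S$, with their ends on $\partial S$. Straightening them gives a disjoint family of triangles.
\end{proof}

\subsection{Defects}

Fix any subsurface $A\subset S$, and use it to color triangles.

\begin{defin}
A tripod $Y$ has a \emph{$u$-defect at level $i$} if $\tau^iT(Y)$ and $\tau^iT(u)$ have different colors. It has an \emph{$s$-defect at level $i$} if $\tau^iT(Y)$ and $\tau^iT(s)$ have different colors.
\end{defin}

A lift of a curve \emph{separates} two walls if both endpoints of one wall lie on one side of it and both endpoints of the other wall lie on the other side.

\begin{lem}\label{lem:defect}
If $Y$ has a $u$-defect at level $i$, then a lift of $\partial A$ separates the walls of $\tau^iR^+$ or those of $\tau^iR^-$. The same holds for $s$-defects and $Q^\pm$.
\end{lem}

\begin{proof}
Replacing $A$ by its image under $\tau^{-i}$, we may assume $i=0$. Write $\infty(\cdot)$ for the far end of a separatrix. After leaving $r$, the separatrix $u$ crosses $s$ and then $s_a$. The cusps $q$ and $a$ lie on opposite sides of $u$. So, up to exchanging the signs, the following points occur in cyclic order:
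\[
r,\quad \infty(s^-),\quad q,\quad \infty(s_a),\quad \infty(u),\quad a,\quad \infty(s^+).
\]
The triangles $T(Y)$ and $T(u)$ have different medians, so they direct some lift of $\partial A$ in opposite ways. This lift is neither closed nor peripheral. Let $I$ be the arc of the circle that it cuts off and that does not contain $r$.

If $I$ contained both points $\infty(s^\pm)$, it would also contain $q$ and $a$, and the two directions would agree. So $T(u)$ directs the lift away from $I$, and $T(Y)$ directs it toward $I$. Thus $I$ contains $q$ and $a$, and therefore $\infty(s_a)$. It omits $r$ and at least one of $\infty(s^\pm)$. So the lift separates $s_a$ from $s^+$ or from $s^-$. The other statement is symmetric.
\end{proof}

\begin{lem}\label{lem:far}
For all sufficiently large $i$, no tripod has a $u$-defect at level $i$, and no tripod has an $s$-defect at level $-i$.
\end{lem}

\begin{proof}
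There are finitely many tripods, so we consider one. By Lemma~\ref{lem:defect}, a $u$-defect at level $i$ gives a lift of $\varphi^i(\partial A)$ that separates the walls of $R^+$ or of $R^-$. In particular $\partial A$ has an essential non-peripheral component. An unstable leaf through $R^\pm$ is linked with both walls. By (P3), for large $i$ so is some lift of $\varphi^i(\partial A)$. That lift crosses every line separating the walls, which is impossible because $\varphi^i(\partial A)$ is embedded. The other statement is symmetric.
\end{proof}

The next lemma is the source of the logarithm in the lower bound.

\begin{lem}\label{lem:clash}
There is an integer $J=O(L\log L)$ with the following property. For any tripods $Y$ and $Y'$ there is an integer $d$ with $|d|<J$ such that, for every $i$, it does not happen that $Y$ has a $u$-defect at level $i$ and $Y'$ has an $s$-defect at level $i+d$.
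\end{lem}

\begin{proof}
For open foliated rectangles $P,P'$ in $\tilde S$, write $P\prec P'$ if they have a common subrectangle that has the full width of $P$ and the full height of $P'$. Write $P\ll P'$ if, in addition, this subrectangle stays away from the horizontal sides of $P$ and from the vertical sides of $P'$. The relation $\prec$ is transitive and $G$-invariant. If one step in a chain is $\ll$, then the first and last terms are related by $\ll$.

\emph{Claim.} If $P$ and $P'$ are any two of the rectangles attached to tripods, then $P\ll\alpha P'$ for some $\alpha\in G$ with $|\deg\alpha|=O(L\log L)$.

In endpoint coordinates write $P=I_1\times I_2$ and $P'=I_1'\times I_2'$. By Lemma~\ref{lem:contract} there is $k\in\Gamma$, with $|k|=O(\log L)$, that maps the complement of the middle third of $I_1'$ into the middle third of $I_2$. Then $kI_2'$ lies in the middle third of $I_2$, and $I_1$ lies in the image of the middle third of $I_1'$.

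The geodesics in $I_1\times kI_2'$ therefore give a rectangle of orbit segments, of length $O(\log L)$, joining a vertical strip of $P'$ to a horizontal strip of $P$. These segments avoid $K$, because $P$ does. Lifting them to $\tilde N$ gives $\alpha$ with $P\ll\alpha P'$. Lemma~\ref{lem:fib} bounds $|\deg\alpha|$, and the claim follows.

Now let $R,R^\pm$ belong to $Y$ and let $Q,Q^\pm$ belong to $Y'$. Note that $R\prec R^\pm$ and $Q^\pm\prec Q$. By the claim, choose elements with
\[
R^\pm\ll\alpha_\pm R,\qquad R\ll\alpha_0Q,\qquad Q\ll\alpha'_\pm Q^\pm .
\]
For any two signs $e$ and $e'$ we get
\[
R^e\ll\alpha_eR\prec\alpha_eR^{-e}\ll\alpha_e\alpha_{-e}R,
\qquad
Q\ll\alpha'_{-e'}Q^{-e'}\prec\alpha'_{-e'}Q\ll\alpha'_{-e'}\alpha'_{e'}Q^{e'}.
\]
Hence $R^e\ll\alpha Q^{e'}$, where $\alpha=\alpha_e\alpha_{-e}\alpha_0\alpha'_{-e'}\alpha'_{e'}$. The degree $d$ of $\alpha$ is $O(L\log L)$, and it does not depend on the signs.

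Suppose that both defects occur. By Lemma~\ref{lem:defect}, there are signs $e,e'$ such that one lift of $\partial A$ separates the walls of $\tau^iR^e$ and another separates the walls of $\tau^{i+d}Q^{e'}$. Since $\tau^i\alpha\tau^{-i-d}\in\pi_1(S)$, some lift of $\partial A$ also separates the walls of $\tau^i\alpha Q^{e'}$.

But $\tau^iR^e\ll\tau^i\alpha Q^{e'}$. So each wall of the second rectangle crosses both walls of the first, and is linked with them by (P1). It is therefore linked with the lift that separates the walls of $\tau^iR^e$. That lift, being linked with both walls of $\tau^i\alpha Q^{e'}$, crosses the lift that separates them. This contradicts the fact that $\partial A$ is embedded.
\end{proof}

\subsection{The width estimate}

\begin{thm}\label{thm:lower}
For typical $\gamma$ we have $\wid(N)\ge cL/\log L$.
\end{thm}

\begin{proof}
We choose constants in the following order. First, $\beta>0$ is small in terms of $c_1$ and $C_1$. Next, $m$ and $\Lambda$ are given by Proposition~\ref{prop:visit}, with $\Lambda$ so large that
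\begin{equation}\label{eq:Lambda}
\frac{J}{c_1L}+2\le\lambda .
\end{equation}
Finally, $\epsilon>0$ is small in terms of all of these. We apply Proposition~\ref{prop:visit} both to $\gamma$ and to its reverse.

Suppose that $w=\wid(N)\le\epsilon L/\log L$, and let $A$ be the subsurface from Proposition~\ref{prop:sweep}.

\emph{Claim.} For every $i_0\in\Z$ there is a tripod that has a $u$-defect at all levels in $[i_0-J,i_0+J]$, or an $s$-defect at all of these levels.

\emph{Step 1: coloring $K$.} Give each separatrix $u$ or $s$ of $S$ the color of $\tau^{i_0}T(u)$ or $\tau^{i_0}T(s)$. The fiber cuts each boundary orbit into arcs, of duration between $1/(C_1L)$ and $1/(c_1L)$. Color each arc by the separatrix at its initial point. By (P2) and Proposition~\ref{prop:sweep}(2), the color changes at most $2w$ times along each boundary orbit.

Pick a stable boundary orbit. One color covers at least half of its length. The rest of the argument is symmetric in the two colors, so assume it is blue. Since $\tau^{i_0}$ permutes the triangles $T(u)$, Proposition~\ref{prop:sweep}(1) shows that about half of all unstable separatrices are red. So on some unstable boundary orbit the red arcs have total length at least $2\beta L$.

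Transfer these two colorings to the corresponding components of $K$. Call a block \emph{red} if its $\lambda$-neighborhood is entirely red in the unstable coloring. Call it \emph{blue} if its $\lambda$-neighborhood is entirely blue in the stable coloring. Each color change affects at most four blocks. So there are at least
\[
2\beta L/\lambda-8w-1\ge\beta B
\]
red blocks, and at least as many blue blocks.

\emph{Step 2: finding tripods.} Suppose that our two half-leaves leave $K\cap D$ to the right and upward; the other cases are reflections of this one. By Proposition~\ref{prop:visit}, at least $7n/10$ columns contain all of the following:
\begin{itemize}
\item a point $r$ of a red block in the middle cell on the left;
\item a point $q$ of a blue block in the middle cell at the bottom;
\item a point of $K$ in the top right cell.
\end{itemize}
In each such column, consider the rectangle spanned by $z=(x_q,y_r)$ and the third point. Choose a point $a$ of $K$ in it for which the rectangle spanned by $z$ and $a$ is minimal. Then $Y=(r,q,a)$ is a tripod lying in that column.

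Let $|i-i_0|\le J$. The separatrix $\tau^{i-i_0}u$ projects to the separatrix of $S$ obtained by flowing the lift of $r$, along its boundary orbit, to the level $\tilde\theta=i_0-i$. By Lemma~\ref{lem:fib} and \eqref{eq:Lambda}, this takes time less than $\lambda$. So $\tau^iT(u)$ is red. In the same way, $\tau^iT(s)$ is blue.

\emph{Step 3: a tripod of constant color.} Cover $[i_0-J,i_0+J]$ by $O(\log L)$ intervals of $\lfloor c_1hL/2\rfloor$ integers. Apply Lemma~\ref{lem:disj} and Proposition~\ref{prop:sweep}(2) to each of them. Summed over the tripods from Step~2, the color of $\tau^iT(Y)$ changes at most
\[
O(w\log L)=O(\epsilon L)
\]
times as $i$ runs through $[i_0-J,i_0+J]$. For small $\epsilon$ this is less than $7n/10$. So for one of these tripods the color is constant. If it is blue, the tripod has a $u$-defect at all these levels. If it is red, it has an $s$-defect at all of them. This proves the claim.

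By Lemma~\ref{lem:far}, the first alternative of the claim fails for all large $i_0$, and it holds for all very negative $i_0$. Let $i_0$ be the largest integer for which it holds. Then some tripod $Y$ has a $u$-defect at level $i_0$, and some tripod $Y'$ has an $s$-defect at every level in $[i_0+1-J,i_0+1+J]$. This interval contains $i_0+d$ whenever $|d|<J$, which contradicts Lemma~\ref{lem:clash}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Since $N$ is a double cover of $M_\gamma$, Theorem~\ref{thm:lower} and Proposition~\ref{prop:upper} show that a typical $\gamma\in\G(L)$ satisfies
\[
c\,\frac{L}{\log L}\le\frac12\wid(N)\le\wid(M_\gamma)\le2g(M_\gamma)\le C\,\frac L{\log L}.
\]
On $\G(L)$ the quantities $L/\log L$ and $\ell(\gamma)/\log\ell(\gamma)$ are comparable. Moreover, $\G(L)$ contains a proportion $1-o(1)$ of the closed geodesics of length at most $L$. So the inequalities of the theorem hold on a set of asymptotic density one.
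\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The handlebody of a Heegaard splitting carries the fundamental group, which gives the first statement. By Lemma~\ref{lem:cross}, a typical $\gamma$ crosses every closed geodesic. So it fills, and $M_\gamma$ is hyperbolic. The second statement then follows from \eqref{eq:JT}.
\end{proof}

\appendix

\section{Contracting elements}

We measure arcs of $\partial\HH^2$ in the visual metric at $o$.

\begin{lem}\label{lem:contract}
Let $I,I'\subset\partial\HH^2$ be arcs of length at least $\delta$, where $0<\delta<1$. There is $k\in\Gamma$ with $k(\partial\HH^2\setminus I')\subset I$ and $|k|\le2\log(1/\delta)+O(1)$.
\end{lem}

\begin{proof}
No point of the circle is fixed by all of $\Gamma$. By compactness, there are $\epsilon_0>0$ and a finite set $\Gamma_0\subset\Gamma$ such that, given any two arcs of length at most $\epsilon_0$, some element of $\Gamma_0$ moves the first off the second.

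Consider the rays from $o$ to the midpoints of $I$ and $I'$, and the points at distance $\log(1/\delta)+t$ along them. Choose $k_1,k_2\in\Gamma$ so that $k_1o$ and $k_2o$ lie within $\diam X$ of these two points. If $t$ is large in terms of $\epsilon_0$ and $X$, the arcs $k_1^{-1}(\partial\HH^2\setminus I)$ and $k_2^{-1}(\partial\HH^2\setminus I')$ have length at most $\epsilon_0$. Let $k_3\in\Gamma_0$ move the second of these arcs off the first, and put $k=k_1k_3k_2^{-1}$.
\end{proof}

\end{document}
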